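# Exact constants for uncountable almost biorthogonal systems and basic sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assuming only $\mathfrak b=\omega_1$, we construct for every real $\varepsilon\in(0,1)$ a scattered compact space $\Omega$ such that $C(\Omega)$ has an uncountable $\tau$-biorthogonal system exactly when $\tau\ge\varepsilon$. In ZFC alone, we construct for every $K\ge1$ a Banach space with an uncountable $K$-basis and no uncountable $K'$-basic sequence for $K'<K$. In both problems the critical value can also be made unattained. We deduce that, consistently, $\Omega^2$ can have an uncountable discrete subspace while $C(\Omega)$ has no uncountable biorthogonal system. This answers a question of Koszmider.

## 1. Introduction

Banach spaces are real and compact spaces are Hausdorff. A family $(y_\xi,\mu_\xi)$ in $X\times X^*$ is *$\varepsilon$-biorthogonal* if $\mu_\xi(y_\xi)=1$ and $|\mu_\zeta(y_\xi)|\le\varepsilon$ for $\zeta\ne\xi$. A transfinite sequence of nonzero vectors is *$K$-basic* if the projections of its span onto the spans of its initial segments have norm at most $K$. Put

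$$\operatorname{Bio}(X)=\{\varepsilon\in[0,1): X\text{ has an uncountable }\varepsilon\text{-biorthogonal system}\},$$

$$\operatorname{Bas}(X)=\{K\in[1,\infty): X\text{ has a }K\text{-basic sequence of length }\omega_1\}.$$

These are final segments of $[0,1)$ and $[1,\infty)$ respectively, possibly empty. The first is an isomorphic invariant. We determine which final segments can occur.

### Previous results

Kunen, under CH, and Todorcevic [9], under $\mathfrak b=\omega_1$, constructed uncountable scattered compacta $\Omega$ with $\operatorname{Bio}(C(\Omega))=\emptyset$; see the survey [3]. Here $\mathfrak b$ is the least size of an unbounded subset of $(\omega^\omega,\le^*)$. On the other hand, Martin's Maximum implies that $\operatorname{Bio}(X)=[0,1)$ for every nonseparable $X$ [10].

The best results on prescribed constants that I know are the following. Lopez-Abad and Todorcevic [5] obtained them by forcing, and Lopez [4] derived them from $\diamondsuit$.

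1. For each rational $\varepsilon\in(0,1)$ there is a space $X$ with
$$[\varepsilon,1)\subseteq\operatorname{Bio}(X)\subseteq[\varepsilon/(1+\varepsilon),1).$$
2. For each $K>1$ there is a space with a $K$-basis of length $\omega_1$ and $\operatorname{Bas}(X)=[K,\infty)$.

### New results

**Theorem A.** *Assume $\mathfrak b=\omega_1$. For every final segment $I$ of $[0,1)$ there is a scattered compact space $\Omega$ of weight $\omega_1$ with $\operatorname{Bio}(C(\Omega))=I$.*

Taking $I=[\varepsilon,1)$ closes the gap in result 1, for all real $\varepsilon\in(0,1)$. The intervals $(\varepsilon,1)$ occur as well. The hypothesis is strictly weaker than CH, and hence than $\diamondsuit$. The examples are Asplund spaces of continuous functions, with dual $\ell_1(\omega_1)$.

**Corollary B.** *Assume $\mathfrak b=\omega_1$. There is a scattered compact space $\Omega$ such that $\Omega^2$ has an uncountable discrete subspace, but $C(\Omega)$ has no uncountable biorthogonal system.*

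Koszmider [3, Question 3.6 in the arXiv version] asked whether, consistently, the spread of some finite power of a compact space $\Omega$ can exceed the supremum of the sizes of biorthogonal systems in $C(\Omega)$. Corollary B gives a positive answer. I know of no earlier one.

Result 2 turns out to need no additional axiom. Recall that a space has the *$K$-separable complementation property* ($K$-SCP) if every separable subspace is contained in the separable range of a projection of norm at most $K$.

**Theorem C (ZFC).** *Let $\lambda$ be a cardinal with $\omega_1\le\lambda\le\mathfrak c$. There is an Asplund space $X$ with a Schauder basis of length $\lambda$ such that, for every nonempty final segment $J$ of $[1,\infty)$, some equivalent norm on $X$ has the following properties.*

1. *$\operatorname{Bas}(X)=J$.*
2. *If $J=[K,\infty)$, the given basis is a $K$-basis.*
3. *If $K'\in[1,\infty)\setminus J$, no nonseparable closed subspace of $X$ has the $K'$-SCP.*

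Section 5 shows that the bound $\lambda\le\mathfrak c$ is optimal. It also shows that, under the P-ideal dichotomy, the conclusion of Theorem A is equivalent to $\mathfrak b=\omega_1$.

The proof of Theorem A builds on Todorcevic's strong S-space construction [9, Chapter 2] and uses Moore's oscillation theorem [6]. We construct countably many topologies on $\omega_1$ at once. A probability vector limits the set of topologies in which a given sequence can converge simultaneously. Section 4, which proves Theorem C, is independent of Sections 2 and 3.

## 2. Combinatorial tools

Write $\mathrm{Fin}$ for the set of finite subsets of $\omega$. An *$n$-family*, for $n\ge1$, is an uncountable family of pairwise disjoint $n$-element subsets of $\omega_1$. Its members are enumerated increasingly, $a=\{a_0<\dots<a_{n-1}\}$. We write $a<b$ when $\max a<\min b$.

### 2.1. A colouring in ZFC

We recall the facts needed from [6, Sections 2 and 4]. Fix cofinal sets $C_\beta\subseteq\beta$, for $0<\beta<\omega_1$, such that $0\in C_\beta$ and $C_\beta\cap\alpha$ is finite for all $\alpha<\beta$.

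The *lower trace* $\operatorname{Lt}(\alpha,\beta)$, for $0<\alpha\le\beta$, is a finite subset of $\alpha$. It is defined by $\operatorname{Lt}(\alpha,\alpha)=\emptyset$ and

$$\operatorname{Lt}(\alpha,\beta)=\Big(\operatorname{Lt}\big(\alpha,\min(C_\beta\setminus\alpha)\big)\cup\{\max(C_\beta\cap\alpha)\}\Big)\setminus\max(C_\beta\cap\alpha).$$

Todorcevic's maximal weight functions $\varrho_\beta=\rho_1(\cdot,\beta):\beta\to\omega$ are finite-to-one, and any two of them differ at only finitely many points of their common domain [8].

Moore's integer $\operatorname{osc}(\alpha,\beta)$ counts the oscillations of $\varrho_\alpha$ and $\varrho_\beta$ on $\operatorname{Lt}(\alpha,\beta)$. In particular, it depends only on the restrictions of these two functions to that set.

**Moore's theorem** ([6, Section 4]; Lemma 4.1 in the arXiv version). *Let $\mathcal A,\mathcal B$ be $n$-families and let $N<\omega$. There are $a\in\mathcal A$ and $b^0,\dots,b^N\in\mathcal B$ such that $a<b^m$ and*
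$$\operatorname{osc}(a_i,b^m_j)=\operatorname{osc}(a_i,b^0_j)+m\qquad(i,j<n,\ m\le N).$$

Combining oscillation with Kronecker's theorem, as in the next lemma, is a device from the work on Moore's L-space.

**Lemma 2.1.** *There is a colouring $c(\alpha,\beta)\in\mathrm{Fin}$, for $\alpha<\beta<\omega_1$, with the following properties.*

*(a) For each $\delta<\omega_1$, the set $\{c(\cdot,\beta)\restriction\delta:\beta\ge\delta\}$ is countable.*

*(b) For all $n$-families $\mathcal A,\mathcal B$ and all $A_0,\dots,A_{n-1}\in\mathrm{Fin}$, there are $a\in\mathcal A$ and $b\in\mathcal B$ with $a<b$ and $c(a_i,b_i)=A_i$ for all $i<n$.*

*Proof.* Choose reals $z_\alpha$, $\alpha<\omega_1$, which together with $1$ are linearly independent over $\mathbb Q$. Choose pairwise disjoint nonempty open arcs $O_A\subseteq\mathbb T=\mathbb R/\mathbb Z$ for $A\in\mathrm{Fin}$. Put $c(\alpha,\beta)=A$ if $\operatorname{osc}(\alpha,\beta)z_\alpha\in O_A$ modulo $1$. If there is no such $A$, put $c(\alpha,\beta)=\emptyset$.

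(a) There are only countably many restrictions $\varrho_\beta\restriction\delta$. It therefore suffices to prove the same for the functions $\operatorname{Lt}(\cdot,\beta)$ on $(0,\delta)$.

Let $\beta=\beta_0>\dots>\beta_l=\delta$, where $\beta_{i+1}=\min(C_{\beta_i}\setminus\delta)$. We claim that the finite sequence of finite sets $(C_{\beta_i}\cap\delta)_{i<l}$ determines $\operatorname{Lt}(\alpha,\beta)$ for $0<\alpha<\delta$. This is trivial for $l=0$. For $l>0$, the set $C_\beta\cap\delta$ determines $\max(C_\beta\cap\alpha)$. If it meets $[\alpha,\delta)$, it also determines $\min(C_\beta\setminus\alpha)$. Otherwise $\min(C_\beta\setminus\alpha)=\beta_1$, and we use induction on $l$.

(b) Put $O=\prod_{i<n}O_{A_i}$ and $z_a=(z_{a_i})_{i<n}$. By Kronecker's theorem, the open sets $O-mz_a$, $m<\omega$, cover $\mathbb T^n$. By compactness, those with $m\le N(a)$ suffice for some $N(a)$. Shrink $\mathcal A$ so that $N(a)=N$ is constant, and apply Moore's theorem. The point $(\operatorname{osc}(a_i,b^0_i)z_{a_i})_{i<n}$ belongs to $O-mz_a$ for some $m\le N$. Then $a$ and $b^m$ are as required. ∎

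### 2.2. Convergent sequences with prescribed colours

Fix distinct points $r_\alpha\in2^\omega$, $\alpha<\omega_1$. For distinct $r,r'\in2^\omega$, let $\Delta(r,r')$ be the first coordinate at which they differ. Write $\Delta(\alpha,\beta)=\Delta(r_\alpha,r_\beta)$.

Assume $\mathfrak b=\omega_1$, and fix a $\le^*$-increasing unbounded sequence $(f_\beta)_{\beta<\omega_1}$ of increasing functions in $\omega^\omega$. Adapting [9], define

$$H_\beta=\{\alpha<\beta:\varrho_\beta(\alpha)\le f_\beta(\Delta(\alpha,\beta))\}.$$

Since $\varrho_\beta$ is finite-to-one,

$$\{\alpha\in H_\beta:\Delta(\alpha,\beta)\le m\}\text{ is finite for every }m.\tag{2.1}$$

**Lemma 2.2.** *Let $\mathcal F$ be an $n$-family and let $A_0,\dots,A_{n-1}\in\mathrm{Fin}$. There are a countable $\mathcal D\subseteq\mathcal F$ and uncountably many $b\in\mathcal F$ such that, for every $m$, some $a\in\mathcal D$ satisfies*
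$$a_i\in H_{b_i},\qquad\Delta(a_i,b_i)\ge m,\qquad c(a_i,b_i)=A_i\qquad(i<n).$$

*Proof.* Say that $a$ *matches* $b$ if $a<b$ and $c(a_i,b_i)=A_i$ for all $i<n$. For $m<\omega$ and $\sigma\in(2^m)^n$, put
$$\mathcal F_\sigma=\{a\in\mathcal F:r_{a_i}\restriction m=\sigma_i\text{ for all }i<n\}.$$
After removing countably many members of $\mathcal F$, we may assume that every nonempty $\mathcal F_\sigma$ is uncountable.

For each nonempty $\mathcal F_\sigma$ there is $\delta_\sigma<\omega_1$ such that every $b\in\mathcal F$ with $\min b\ge\delta_\sigma$ is matched by some $a\in\mathcal F_\sigma$ contained in $\delta_\sigma$. Suppose not. Then we can recursively choose $a^\xi\in\mathcal F_\sigma$, $\delta_\xi<\omega_1$ and $b^\xi\in\mathcal F$, for $\xi<\omega_1$, such that:

- $a^\xi\subseteq\delta_\xi\le\min b^\xi$;
- $b^\zeta<a^\xi$ for $\zeta<\xi$;
- no member of $\mathcal F_\sigma$ contained in $\delta_\xi$ matches $b^\xi$.

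By Lemma 2.1(b), some $a^\zeta$ matches some $b^\xi$. Then $\zeta\le\xi$, so $a^\zeta\subseteq\delta_\xi$, a contradiction.

Let $\delta=\sup_\sigma\delta_\sigma$. By coherence and Lemma 2.1(a), there is an uncountable $\mathcal F'\subseteq\mathcal F$, with all members disjoint from $\delta$, on which the functions
$$\varrho_{b_i}\restriction\delta,\qquad c(\cdot,b_i)\restriction\delta\qquad(i<n)$$
do not depend on $b$. For each nonempty $\mathcal F_\sigma$ we can thus choose $a^\sigma\in\mathcal F_\sigma$, contained in $\delta$, which matches every $b\in\mathcal F'$. Let $\mathcal D$ consist of these sets. The function
$$g(m)=\max\{\varrho_{b_i}(a^\sigma_i):i<n,\ \sigma\in(2^m)^n,\ \mathcal F_\sigma\ne\emptyset\}$$
does not depend on $b\in\mathcal F'$. Choose $\beta$ with $f_\beta\not\le^*g$.

Take any $b\in\mathcal F'$ with $\min b\ge\beta$. For infinitely many $m$ we have $f_{b_i}(m)>g(m)$ for all $i<n$. For such an $m$, take $\sigma\in(2^m)^n$ with $b\in\mathcal F_\sigma$, and put $a=a^\sigma$. Then $a$ matches $b$, $\Delta(a_i,b_i)\ge m$, and
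$$\varrho_{b_i}(a_i)\le g(m)<f_{b_i}(m)\le f_{b_i}(\Delta(a_i,b_i)).$$
So $a_i\in H_{b_i}$ for all $i<n$. ∎

### 2.3. Weights

For $t\in\ell_1$ and $A\subseteq\omega$, write $t(A)=\sum_{p\in A}t_p$.

Let $\theta\in[0,1]$. A *$\theta$-weight* is a probability vector $w=(w_p)_{p<\omega}$ with $\sum_p\sqrt{w_p}<\infty$ for which there is a random set $R\subseteq\omega$ satisfying
$$w(R)\le\theta\ \text{ always},\qquad\mathbb P(p\in R)=\theta\ \text{ for every }p.$$

For $t\in\ell_1$ we then have $\mathbb E\,t(R)=\theta\,t(\omega)$. Approximating $R$ by its finite subsets gives

$$\sup\{t(A):A\in\mathrm{Fin},\ w(A)\le\theta\}\ge\theta\,t(\omega).\tag{2.2}$$

If $\theta>0$, every $p$ belongs to $R$ with positive probability, so $w_p\le\theta$.

**Lemma 2.3.** *A $\theta$-weight exists for every $\theta\in[0,1]$.*

*Proof.* For $\theta=0$ or $1$, take $w_p=2^{-p-1}$ and $R=\emptyset$ or $R=\omega$ respectively.

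Otherwise choose an integer $N$ with $2\le\theta N\le N-2$. Partition $\omega$ into blocks $G_k$ of size $N$, and put $w_p=2^{-k-1}/N$ for $p\in G_k$.

Set $x_0=\theta N$. Given $x_k$, choose $n_k\in\{\lfloor x_k\rfloor,\lceil x_k\rceil\}$ at random with conditional expectation $x_k$, and set
$$x_{k+1}=\theta N+2(x_k-n_k).$$
Then $0\le x_k,n_k\le N$ and $\mathbb E\,n_k=\mathbb E\,x_k=\theta N$. Moreover
$$2^{-k}(n_k-\theta N)=2^{-k}(x_k-\theta N)-2^{-k-1}(x_{k+1}-\theta N),$$
so $\sum_k2^{-k}(n_k-\theta N)=0$.

Given the $n_k$, let $R\cap G_k$ be a uniformly random $n_k$-element subset of $G_k$. Then $w(R)=\theta$ and $\mathbb P(p\in R)=\theta$ for every $p$. ∎

## 3. Proof of Theorem A and Corollary B

Write $I=\bigcup_{j<\omega}[\varepsilon_j,1)$ with $\varepsilon_j\in[0,1]$. Put
$$\theta_j=\frac{2\varepsilon_j}{1+\varepsilon_j},$$
and let $w^j$ be any $\theta_j$-weight. Partition $\omega_1$ into uncountable sets $S_j$, $j<\omega$.

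For $\beta\in S_j$, call $A\in\mathrm{Fin}$ *$\beta$-admissible* if $w^j(A)\le\theta_j$. For $\alpha\in H_\beta$, let $A(\alpha,\beta)=c(\alpha,\beta)$ if this set is $\beta$-admissible, and let $A(\alpha,\beta)=\emptyset$ otherwise.

### 3.1. The compact space

By (2.1), for each $\beta$ we can choose pairwise disjoint clopen sets $V_{\alpha\beta}\subseteq2^\omega$, $\alpha\in H_\beta$, with
$$r_\alpha\in V_{\alpha\beta}\subseteq\{r\ne r_\beta:\Delta(r,r_\beta)=\Delta(\alpha,\beta)\}.$$
For $W\subseteq2^\omega$, write $\widehat W=\{\gamma:r_\gamma\in W\}$. For each $p<\omega$, define by recursion on $\beta$
$$U^p_\beta=\{\beta\}\cup\bigcup\{U^p_\alpha\cap\widehat V_{\alpha\beta}:\alpha\in H_\beta,\ p\in A(\alpha,\beta)\}\subseteq\beta+1.$$

A point $r_\gamma$ lies in $V_{\alpha\beta}$ for at most one $\alpha\in H_\beta$. Consequently,

$$\{p:\gamma\in U^p_\beta\}\text{ is }\beta\text{-admissible whenever }\gamma\ne\beta,\tag{3.1}$$

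$$\{p:\gamma\in U^p_\beta\}=A(\gamma,\beta)\text{ whenever }\gamma\in H_\beta.\tag{3.2}$$

Fix $p$. If $\gamma\in U^p_\beta$, there is a clopen $W\ni r_\gamma$ with $U^p_\gamma\cap\widehat W\subseteq U^p_\beta$. This is trivial for $\gamma=\beta$. Otherwise $\gamma$ lies in one of the pieces $U^p_\alpha\cap\widehat V_{\alpha\beta}$, and we intersect $V_{\alpha\beta}$ with the set given by the induction hypothesis for $\alpha$.

Hence the sets $U^p_\beta\cap\widehat W$, with $W$ clopen, form a base for a topology on $\omega_1$. For fixed $\beta$, those with $r_\beta\in W$ form a local base at $\beta$. Call this space $L_p$. The injection $\beta\mapsto r_\beta$ is continuous, so $L_p$ is Hausdorff. Initial segments of $\omega_1$ are open, so $L_p$ is scattered.

Each $U^p_\beta$ is compact, by induction on $\beta$. Indeed, by (2.1), every neighbourhood of $\beta$ contains all but finitely many of the pieces $U^p_\alpha\cap\widehat V_{\alpha\beta}$ of $U^p_\beta$. Each piece is closed in the compact set $U^p_\alpha$.

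Let $L=\omega_1\times\omega$ be the topological sum of the spaces $L_p$, and let $\Omega$ be its one-point compactification. Then $\Omega$ is scattered and has cardinality and weight $\omega_1$. By Rudin's theorem that Radon measures on scattered compacta are atomic [7], we have $C_0(L)^*=\ell_1(L)$.

The set $\{0\}\times\omega$ is clopen and discrete in $L$, so $C_0(L)$ has a complemented copy of $c_0$. Thus
$$C_0(L)\cong C_0(L)\oplus\mathbb R\cong C(\Omega).$$
It suffices to prove that $\operatorname{Bio}(C_0(L))=I$.

**Lemma 3.1.** *Suppose that $\alpha_m\in H_\beta$, $\Delta(\alpha_m,\beta)\to\infty$, and $A(\alpha_m,\beta)=A$ for all $m$. Then, for all $y\in C_0(L)$ and $p<\omega$,*
$$y(\alpha_m,p)\longrightarrow1_A(p)\,y(\beta,p).$$

*Proof.* If $p\in A$, then $\alpha_m\in U^p_\beta$ by (3.2), so $\alpha_m\to\beta$ in $L_p$.

Suppose $p\notin A$. Then the sequence avoids the neighbourhood $U^p_\beta$ of $\beta$. It has no cluster point other than $\beta$ either, because $r_{\alpha_m}\to r_\beta$. It therefore eventually leaves every compact subset of $L_p$. ∎

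### 3.2. Every constant in $I$ occurs

Fix $j$ with $\varepsilon_j<1$, and write $\varepsilon,\theta,w$ for $\varepsilon_j,\theta_j,w^j$. For $\beta\in S_j$, put
$$y_\beta=\sum_p\sqrt{w_p}\,1_{U^p_\beta\times\{p\}}\in C_0(L),\qquad\psi_\beta=\sum_p\sqrt{w_p}\,\delta_{(\beta,p)}\in\ell_1(L).$$
Then $\psi_\alpha(y_\beta)=w(\{p:\alpha\in U^p_\beta\})$. This equals $1$ if $\alpha=\beta$. By (3.1), it lies in $[0,\theta]$ otherwise. If $\varepsilon=0$, we are done.

If $\varepsilon>0$, choose $p$ with $0<w_p\le\theta$. Apply Lemma 2.2 to the singletons of $S_j$ and the colour $\{p\}$. Since $\mathcal D$ is countable, there are one $\gamma$ and an uncountable $S\subseteq S_j$ such that $\gamma\in H_\beta$ and $A(\gamma,\beta)=\{p\}$ for all $\beta\in S$.

The functional $\chi=w_p^{-1/2}\delta_{(\gamma,p)}$ satisfies $\chi(y_\beta)=1$ for $\beta\in S$. Put
$$\mu_\beta=(1+\varepsilon)\psi_\beta-\varepsilon\chi\qquad(\beta\in S).$$
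Then $\mu_\beta(y_\beta)=1$. For distinct $\alpha,\beta\in S$,
$$-\varepsilon\le\mu_\alpha(y_\beta)\le(1+\varepsilon)\theta-\varepsilon=\varepsilon.$$
Hence $\varepsilon_j\in\operatorname{Bio}(C_0(L))$.

### 3.3. No other constant occurs

Suppose that $\tau\in[0,1)\setminus I$ and that $(y_\xi,\mu_\xi)_{\xi<\omega_1}$ is $\tau$-biorthogonal. Then
$$\theta_*:=\frac{2\tau}{1+\tau}<\theta_j\qquad\text{for every }j.$$
After passing to an uncountable subfamily, reindexing, and rescaling by a common factor, we may assume $\|y_\xi\|\le1$. Define
$$t_\xi(\alpha,p)=\mu_\xi(\alpha,p)\,y_\xi(\alpha,p),\qquad T_\xi(\alpha)=\sum_pt_\xi(\alpha,p),\qquad s_\xi=\sum_{\alpha<\xi}T_\xi(\alpha).$$
These sums converge absolutely, and $\sum_\alpha T_\xi(\alpha)=1$.

**Lemma 3.2.** *For all $\xi\le\alpha<\omega_1$, let $A_{\xi,\alpha}$ be an $\alpha$-admissible set. Put*
$$q_\xi=s_\xi+\sum_{\alpha\ge\xi}\ \sum_{p\in A_{\xi,\alpha}}t_\xi(\alpha,p).$$
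*Then $\{\xi:|q_\xi|>\tau\}$ is nonstationary.*

*Proof.* Otherwise there is $\eta>0$ such that $|q_\xi|>\tau+2\eta$ for a stationary set of limit ordinals $\xi$. For each of these, choose a finitely supported rational $\nu_\xi\in\ell_1(L)$ with $\|\mu_\xi-\nu_\xi\|<\eta$ and $\nu_\xi(\xi,0)\ne0$. Let
$$b^\xi=\{\alpha\ge\xi:\nu_\xi(\alpha,\cdot)\ne0\}.$$
By the pressing down lemma and counting, there is an uncountable set $\Gamma$ of such $\xi$ on which:

- the restriction of $\nu_\xi$ to $\xi\times\omega$ is a fixed vector $\nu\in\ell_1(L)$;
- the sets $b^\xi$ are pairwise disjoint and have a fixed size $n\ge1$;
- the finitely supported vectors $\pi_i=\nu_\xi(b^\xi_i,\cdot)$ and the sets $A_i=A_{\xi,b^\xi_i}$, for $i<n$, do not depend on $\xi$.

Lemma 2.2 gives $\xi\in\Gamma$ and $\zeta_m\in\Gamma$, $m<\omega$, such that
$$b_i^{\zeta_m}\in H_{b_i^\xi},\qquad\Delta(b_i^{\zeta_m},b_i^\xi)\ge m,\qquad c(b_i^{\zeta_m},b_i^\xi)=A_i\qquad(i<n).$$
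In particular $\zeta_m\ne\xi$. Since $A_i$ is $b_i^\xi$-admissible, Lemma 3.1 yields
$$\nu_{\zeta_m}(y_\xi)\longrightarrow\nu(y_\xi)+\sum_{i<n}\sum_{p\in A_i}\pi_i(p)\,y_\xi(b_i^\xi,p).$$

The limit is the expression defining $q_\xi$, with $\nu_\xi$ in place of $\mu_\xi$. It is therefore within $\eta$ of $q_\xi$. But $|\nu_{\zeta_m}(y_\xi)|\le\tau+\eta$ for every $m$. Hence $|q_\xi|\le\tau+2\eta$, a contradiction. ∎

We apply Lemma 3.2 twice. Taking all the sets empty shows that $|s_\xi|\le\tau$ outside a nonstationary set.

For the second application, let $A_{\xi,\alpha}=\emptyset$ when $T_\xi(\alpha)\le0$. When $T_\xi(\alpha)>0$, use (2.2) and $\theta_*<\theta_j$ to choose an $\alpha$-admissible set with
$$\sum_{p\in A_{\xi,\alpha}}t_\xi(\alpha,p)>\theta_*T_\xi(\alpha).$$
Let $q_\xi$ correspond to this choice.

There is $\xi$ with both $|s_\xi|\le\tau$ and $|q_\xi|\le\tau$. Since $\sum_{\alpha\ge\xi}T_\xi(\alpha)=1-s_\xi>0$, at least one term of this sum is positive. Thus
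$$q_\xi>s_\xi+\theta_*(1-s_\xi)\ge\theta_*-(1-\theta_*)\tau=\tau.$$
This contradiction proves Theorem A. ∎

### 3.4. Proof of Corollary B

Take $\varepsilon_j=1/3$ for all $j$, so that $\theta_j=1/2$. Use the weight $w^j=(\frac12,\frac12,0,0,\dots)$. It is a $\frac12$-weight: let $R$ be $\{0\}$ or $\omega\setminus\{0\}$ with equal probability.

The resulting space satisfies $\operatorname{Bio}(C(\Omega))=[1/3,1)$, so $C(\Omega)$ has no uncountable biorthogonal system. No admissible set contains $\{0,1\}$, so (3.1) gives $U^0_\beta\cap U^1_\beta=\{\beta\}$. Hence
$$\{((\beta,0),(\beta,1)):\beta<\omega_1\}$$
is a discrete subspace of $\Omega^2$. ∎

## 4. Proof of Theorem C

This section uses only ZFC.

### 4.1. The space and its norms

Choose distinct points $r_\alpha\in2^\omega$, $\alpha<\lambda$. Partition $\lambda$ into uncountable sets $\Lambda_j$, $j<\omega$. For $s\in2^{<\omega}$, put
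$$B_{j,s}=\{\alpha\in\Lambda_j:s\subset r_\alpha\}.$$
For $x\in c_{00}(\lambda)$ and $D\subseteq\lambda$, write $x(D)=\sum_{\alpha\in D}x(\alpha)$.

Given a bounded sequence $(K_j)$ in $[1,\infty)$, put $K^*=\sup_jK_j$ and define

$$\|x\|=\max\Big\{\sup_{j,s}|x(B_{j,s})|,\ \ \sup_{j,s}\ \sup_{\gamma\le\lambda}K_j^{-1}|x(B_{j,s}\cap\gamma)|\Big\}.\tag{4.1}$$

The first supremum dominates $\|x\|_\infty$, since a suitable $B_{j,s}$ isolates any given point of a finite set. All the norms (4.1) are equivalent, so they have a common completion $X$.

The projections $P_\gamma x=x\cdot1_{[0,\gamma)}$ have norm at most $K^*$. Hence the unit vectors $(e_\alpha)_{\alpha<\lambda}$ form a $K^*$-basis of $X$. In the same way,

$$(e_\alpha)_{\alpha\in\Lambda_j}\text{ is }K_j\text{-basic}.\tag{4.2}$$

The coordinates of each $x\in X$ form an element of $c_0(\lambda)$. Moreover, $x$ lies in the closed span of $\{e_\alpha:x(\alpha)\ne0\}$. This follows by transfinite induction, since $\gamma\mapsto P_\gamma x$ is continuous and $P_{\gamma+1}x-P_\gamma x=x(\gamma)e_\gamma$.

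**Lemma 4.1.** *$X$ is an Asplund space.*

*Proof.* We may take all $K_j=1$. It suffices to show that $X_A=\overline{\operatorname{span}}\{e_\alpha:\alpha\in A\}$ has separable dual for every countable $A\subseteq\lambda$.

Two distinct points belong together to $B_{j,s}$ for only finitely many pairs $(j,s)$. So the sets $A\cap B_{j,s}$, together with the subsets of $A$ of size at most one, form a countable closed subset of $2^A$. The initial segments of $A$ also form a countable closed subset of $2^A$.

The intersections of a member of the first family with a member of the second therefore form a countable compact space $\mathcal K$. The map sending $x\in c_{00}(A)$ to the function $D\mapsto x(D)$ extends to an isometric embedding of $X_A$ into $C(\mathcal K)$. The latter space has separable dual. ∎

### 4.2. A lower bound for operators with separable range

Fix one of the norms (4.1).

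**Proposition 4.2.** *Let $Y\subseteq X$ be a nonseparable closed subspace. There are $N<\omega$ and a separable subspace $E\subseteq Y$ such that every bounded operator $Q:Y\to X$ with separable range and $Q\restriction E=\mathrm{id}$ satisfies*
$$\|Q\|\ge\min_{j\le N}K_j.$$

*Proof.* **Step 1: choice of $N$ and $E$.** The union of the supports of the elements of $Y$ is uncountable. Choose $y_\xi\in Y$ and distinct $\beta_\xi<\lambda$, for $\xi<\omega_1$, with $y_\xi(\beta_\xi)=1$. After passing to an uncountable subfamily, there is $N$ such that
$$|y_\xi(\alpha)|\le\frac1{4K^*}\qquad\text{for all }\xi\text{ and all }\alpha\in\bigcup_{j>N}\Lambda_j.$$
Put $k=\min_{j\le N}K_j$.

Fix a rational $\eta$ with $0<\eta<1/(6K^*)$. Choose finitely supported rational vectors $x_\xi$ with $\|x_\xi-y_\xi\|<\eta$. By the $\Delta$-system lemma and counting, there is an uncountable $\Gamma\subseteq\omega_1$ on which
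$$x_\xi=x+\sum_{l<d}a_l\,e_{\alpha_l(\xi)},$$
with the following properties:

- The vector $x$, the integer $d$ and the coefficients $a_l$ do not depend on $\xi$.
- The ordinals $\alpha_l(\xi)$ are all distinct and lie outside $\operatorname{supp}x$.
- We have $\alpha_l(\xi)\in B_{j_l,t_l}$, where $j_l$ and $t_l$ do not depend on $\xi$, and $t_0,\dots,t_{d-1}$ are distinct binary strings of a common length $h$.

Every injective $\omega_1$-sequence of ordinals has an uncountable increasing subsequence, by the Dushnik–Miller theorem. We may therefore also assume that each map $\xi\mapsto\alpha_l(\xi)$ is increasing on $\Gamma$.

Some $\beta_\xi$ with $\xi\in\Gamma$ lies outside $\operatorname{supp}x$. Hence $d\ge1$ and
$$a:=\max_l|a_l|\ge1-\eta>\tfrac12.$$
Relabel so that $|a_0|=a$. If $j_l>N$, then $|a_l|\le1/(4K^*)+\eta<1/(2K^*)\le a/k$. If $j_l\le N$, then $K_{j_l}\ge k$. In either case,

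$$|a_l|/K_{j_l}\le a/k.\tag{4.3}$$

Consider the points $(r_{\alpha_l(\xi)})_{l<d}\in(2^\omega)^d$. After removing countably many indices from $\Gamma$, every basic clopen set containing one of these points contains uncountably many of them. Choose a limit ordinal $\delta<\omega_1$ such that, for each such clopen set, the corresponding indices in $\Gamma\cap\delta$ are cofinal in $\delta$. Put
$$E_\eta=\overline{\operatorname{span}}\{y_\xi:\xi\in\Gamma\cap\delta\}.$$
Let $E$ be the closed span of the countably many spaces $E_\eta$.

**Step 2: two averages.** Let $Q$ be as in the statement. Fix $\eta$ and the associated objects from Step 1. Since $Q$ has separable range, there is an uncountable $\Gamma'\subseteq\Gamma\setminus\delta$ such that $\{Qy_\xi:\xi\in\Gamma'\}$ has diameter at most $\eta$.

Choose distinct strings $s_0,s_1$ of equal length, both extending $t_0$, such that each is an initial segment of $r_{\alpha_0(\xi)}$ for uncountably many $\xi\in\Gamma'$. Fix an integer $n\ge dk$. Choose $\xi_0<\dots<\xi_{2n-1}$ in $\Gamma'$ such that $r_{\alpha_0(\xi_i)}$ extends $s_0$ for even $i$ and $s_1$ for odd $i$.

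Take $m\ge|s_0|$ so large that the strings $r_{\alpha_l(\xi_i)}\restriction m$, for $l<d$ and $i<2n$, are all distinct. By the choice of $\delta$, there are $\zeta_0<\dots<\zeta_{2n-1}$ in $\Gamma\cap\delta$ with
$$r_{\alpha_l(\zeta_i)}\restriction m=r_{\alpha_l(\xi_i)}\restriction m\qquad(l<d,\ i<2n).$$
Put
$$v=\frac1n\sum_{i<2n}(-1)^ix_{\zeta_i},\qquad w=\frac1n\sum_{i<2n}(-1)^ix_{\xi_i}.$$
The common part $x$ cancels in both sums, and

$$\|v\|\ge|v(B_{j_0,s_0})|=a.\tag{4.4}$$

**Step 3: the estimate $\|v-w\|\le a/k$.** Write $u=v-w=\sum_{l<d}a_lu_l$, where
$$u_l=\frac1n\sum_{i<2n}(-1)^i\big(e_{\alpha_l(\zeta_i)}-e_{\alpha_l(\xi_i)}\big).$$
Call each set $\{\alpha_l(\zeta_i),\alpha_l(\xi_i)\}$ a *pair*. The two members of a pair have opposite coefficients in $u$. Fix $B=B_{j,s}$ and $\gamma\le\lambda$.

*Case 1: $|s|\ge m$.* The set $B$ meets at most one pair. So both $|u(B)|$ and $|u(B\cap\gamma)|$ are at most $a/n\le a/k$.

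In the remaining two cases $|s|<m$. Then $B$ contains both members or neither member of each pair, so $u(B)=0$.

*Case 2: $|s|<h$.* The set $B$ contains or misses each $\operatorname{supp}u_l$. In increasing order of the indices, the nonzero coefficients of $nu_l$ are
$$1,-1,\dots,1,-1,\ -1,1,\dots,-1,1.$$
Their partial sums have absolute value at most $1$. Hence $|u(B\cap\gamma)|\le da/n\le a/k$.

*Case 3: $h\le|s|<m$.* The set $B$ meets $\operatorname{supp}u_l$ for at most one $l$, and for that $l$ we have $j=j_l$. Since $\alpha_l(\zeta_i)<\alpha_l(\xi_i)$, the $i$th pair contributes either $0$ or $(-1)^i/n$ to $u_l(B\cap\gamma)$. There are $n$ indices of each parity, so $|u_l(B\cap\gamma)|\le1$. By (4.3),
$$K_j^{-1}|u(B\cap\gamma)|\le a/k.$$

Together the three cases give $\|v-w\|\le a/k$.

**Step 4: conclusion.** Define $v',w'\in Y$ like $v,w$, using the vectors $y_\xi$ in place of the $x_\xi$. Then
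$$\|v-v'\|\le2\eta,\qquad\|w-w'\|\le2\eta,\qquad Qv'=v',\qquad\|Qw'\|\le\eta.$$
By (4.4) and Step 3,
$$a-2\eta\le\|v'\|\le\|Q(v'-w')\|+\|Qw'\|\le\|Q\|\Big(\frac ak+4\eta\Big)+\eta.$$
Since $a>1/2$, it follows that
$$\|Q\|\ge\frac{1-6\eta}{k^{-1}+8\eta}.$$
The number $k$ does not depend on $\eta$. Letting $\eta\to0$ gives $\|Q\|\ge k$. ∎

### 4.3. Completion of the proof

If $J=[K,\infty)$, take $K_j=K$ for all $j$. If $J=(K,\infty)$, take $K_j=K+1/(j+1)$. In both cases $J=\bigcup_j[K_j,\infty)$.

Assertion 2 of Theorem C holds because $K^*=K$ in the first case. Assertion 3 follows from Proposition 4.2. By (4.2), $J\subseteq\operatorname{Bas}(X)$.

Conversely, let $Y$ be the closed span of a $K'$-basic sequence of length $\omega_1$. Then $Y$ is nonseparable. Every separable subspace of $Y$ lies in the closed span of a countable initial segment of the sequence, so $Y$ has the $K'$-SCP. By assertion 3, $K'\in J$. ∎

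## 5. Sharpness of the hypotheses

The bound $\lambda\le\mathfrak c$ in Theorem C is optimal, by the classical argument of Mazur.

**Proposition 5.1.** *If $\operatorname{dens}X>\mathfrak c$, then $\operatorname{Bas}(X)=[1,\infty)$.*

*Proof.* Since $|X|>\mathfrak c$, countably many functionals cannot separate the points of $X$. At stage $\xi<\omega_1$, choose a countable set $N_\xi\subseteq B_{X^*}$ which is $1$-norming for $\operatorname{span}\{z_\zeta:\zeta<\xi\}$. Then choose $z_\xi\ne0$ annihilated by $\bigcup_{\zeta\le\xi}N_\zeta$. The sequence $(z_\xi)_{\xi<\omega_1}$ is $1$-basic. ∎

Theorem A needs some additional axiom, by [10]. Under the P-ideal dichotomy it needs exactly $\mathfrak b=\omega_1$. The dichotomy, PID, says that for every P-ideal $\mathcal I$ of countable subsets of a set $T$, one of the following holds:

- some uncountable subset of $T$ has all its countable subsets in $\mathcal I$;
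- $T$ is a countable union of sets having no infinite subset in $\mathcal I$.

The next proposition is a special case of a theorem of Brech and Todorcevic on Asplund spaces, presented in [1]. We include a direct proof for completeness.

**Proposition 5.2.** *Assume PID and $\mathfrak b>\omega_1$. For every uncountable scattered compact space $\Omega$, the space $C(\Omega)$ has an uncountable biorthogonal system.*

*Proof.* An uncountable discrete subspace of $\Omega$ gives such a system, with point evaluations as functionals. So assume there is none. Then all Cantor–Bendixson levels of $\Omega$ are countable. The union $L$ of the first $\omega_1$ levels is open, has size $\omega_1$, and is locally countable and first countable. The family $\mathcal U$ of compact open subsets of $L$ has size $\omega_1$.

We use a standard consequence of $\mathfrak b>\omega_1$. For any family $\mathcal V$ of at most $\omega_1$ subsets of a set, the ideal $\mathcal V^\perp$ of countable sets meeting each member of $\mathcal V$ in a finite set is a P-ideal.

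Apply PID to $\mathcal U^\perp$. The first alternative would give an uncountable discrete set. So some uncountable $S\subseteq L$ has no infinite subset in $\mathcal U^\perp$. Let $M$ be the closure of $S$ in $L$.

We claim that $M$ is countably compact. Otherwise take distinct points $z_k\in M$ with no accumulation point in $L$, and sequences $(s_{k,l})_l$ in $S$ converging to $z_k$. For each $U\in\mathcal U$ there is $h_U\in\omega^\omega$ such that, for all but finitely many $k$, we have $s_{k,l}\notin U$ whenever $l\ge h_U(k)$. Choose $h$ eventually dominating every $h_U$. Then $\{s_{k,h(k)}:k<\omega\}$ is an infinite subset of $S$ in $\mathcal U^\perp$, a contradiction.

Now let $T=\{(x,y)\in M^2:x\ne y\}$. Say that $U$ *splits* $(x,y)$ if it contains exactly one of $x,y$. Apply PID to the P-ideal of countable sets $A\subseteq T$ such that each $U\in\mathcal U$ splits only finitely many members of $A$.

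Suppose $T=\bigcup_nT_n$ as in the second alternative. A sequence in $T$ converging to a point of the diagonal has infinite range belonging to the ideal. By first countability, the closure of each $T_n$ therefore misses the diagonal. Thus $M$ has a $G_\delta$ diagonal. By Chaber's theorem [2], a countably compact Hausdorff space with a $G_\delta$ diagonal is compact. This is impossible, since $M$ is uncountable and locally countable.

Hence there are distinct pairs $(x_\xi,y_\xi)\in T$, $\xi<\omega_1$, of which each $U\in\mathcal U$ splits only finitely many. Choose $U_\xi\in\mathcal U$ containing $x_\xi$ but not $y_\xi$. By the free set theorem for finite set mappings, there is an uncountable $\Gamma\subseteq\omega_1$ such that $U_\xi$ does not split $(x_\zeta,y_\zeta)$ for distinct $\xi,\zeta\in\Gamma$. Then $(1_{U_\xi},\delta_{x_\xi}-\delta_{y_\xi})_{\xi\in\Gamma}$ is biorthogonal. ∎

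**Corollary 5.3.** *Under PID, the conclusion of Theorem A is equivalent to $\mathfrak b=\omega_1$.*
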